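\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Maximal sets of $2$-decomposing spheres for handlebody-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that an irreducible handlebody-knot of any genus has a unique maximal set of $2$-decomposing spheres, up to three local moves and symmetries, once the spheres which cut off a Hopf link are chosen.
The two disks of a sphere need not be parallel, and the exterior may be boundary-reducible.
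In particular, the pieces of the decomposition are then unique.
We also show that this choice matters: a handlebody-knot with boundary-irreducible exterior can have maximal sets with different pieces, and even with different numbers of spheres.
\end{abstract}

\maketitle

\section{Introduction}

By a \textit{handlebody-knot} we mean a handlebody $H$ in the oriented $3$-sphere $S^3$, considered up to ambient isotopy.
We write $E(H)$ for the closure of its complement.
Following Ishii, Kishimoto and Ozawa~\cite{IKO}, we decompose $H$ along the following spheres.

\begin{definition}
Let $S$ be a $2$-sphere which meets $H$ in $n$ essential disks of $H$.
We call $S$ an \textit{$n$-decomposing sphere} if the planar surface $S\cap E(H)$ is neither compressible nor boundary-parallel in $E(H)$.
A $2$-decomposing sphere whose two disks are parallel in $H$ is a \textit{knotted handle decomposing sphere}.
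\end{definition}

A handlebody-knot without $1$-decomposing spheres is \textit{irreducible}.
In genus at least three, this condition is strictly weaker than the boundary-irreducibility of $E(H)$ (cf.~\cite[Theorem~5.4]{Suzuki}).

When $E(H)$ is boundary-irreducible, a maximal unnested set of knotted handle decomposing spheres is unique up to isotopies and annulus-moves~\cite[Theorem~2.2]{IKO}.
Koda and Ozawa~\cite[Theorem~B.3]{KO} removed the assumption on $E(H)$.
There are also uniqueness theorems for handlebody-links whose components have genus at most two~\cite[Theorem~5.3]{BPPW}, and for spheres meeting $H$ in three parallel disks~\cite{BPW}.

From genus three on, the two disks of a $2$-decomposing sphere need not be parallel, and two such spheres may cross essentially.
This happens, for instance, for a planar graph with two vertices joined by four edges, after a local knot is tied in each edge.
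Bellettini, Paolini and Wang~\cite[Section~1]{BPW} regard general decomposing spheres in genus greater than two as too broad a class for a uniqueness theorem.
We show that, for $2$-decomposing spheres of an irreducible handlebody-knot, the only obstruction comes from the following spheres.

\begin{definition}
A $3$-ball $B$ is a \textit{Hopf ball} for $H$ if $B\cap E(H)$ is a regular neighborhood of an unknotted once-punctured torus properly embedded in $B$.
Thus $B\cap H$ consists of two solid tori forming a Hopf link, each meeting $\partial B$ in a disk.
A \textit{Hopf sphere} is a $2$-decomposing sphere which bounds a Hopf ball.
\end{definition}

In Section~\ref{sec:statement}, we state the main result, Theorem~\ref{thm:main}: two maximal sets of $2$-decomposing spheres with the same Hopf spheres are related by three local moves and symmetries, and so have the same pieces.
In Section~\ref{sec:splittings}, we prove Haken's lemma, with uniqueness, for Heegaard surfaces which may have boundary and may be one-sided.
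For closed two-sided surfaces, this is due to Scharlemann~\cite{Sch} and Freedman--Scharlemann~\cite{FS}, and it contains the Gordon conjecture, proved by Bachman~\cite{Bachman08} and Qiu--Scharlemann~\cite{QS}.
In Section~\ref{sec:proof}, we deduce Theorem~\ref{thm:main}.
In Section~\ref{sec:examples}, we show that the theorem becomes false if we omit the condition on Hopf spheres, the symmetries, or the irreducibility.
Thus the theorem of Koda and Ozawa does not extend, as it stands, to all $2$-decomposing spheres.

\section{A unique decomposition by $2$-decomposing spheres}
\label{sec:statement}

Let $H$ be a handlebody-knot.
Isotopies of decomposing spheres are understood to preserve $H$.
A $2$-decomposing sphere $S$ is determined up to isotopy by its annulus $S\cap E(H)$, and disjoint annuli extend to disjoint spheres.
A \textit{decomposing set} for $H$ is a set $\cS$ of disjoint $2$-decomposing spheres whose annuli are mutually non-parallel.
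It is \textit{maximal} if it is contained in no larger one.
An irreducible handlebody-knot has a maximal decomposing set by the Haken--Kneser finiteness theorem~\cite{Haken}.

A \textit{piece} of $\cS$ is a pair $(Q,Q\cap H)$, where $Q$ is a component of $S^3$ cut along $\cS$.
We consider pieces up to orientation preserving homeomorphism.
Two pieces with three boundary spheres are trivial.
In a \textit{triangle piece}, $Q\cap E(H)=P\times S^1$ for a hexagon $P$, and the three annuli lie over alternate sides of $P$.
In a \textit{theta piece}, $Q\cap E(H)=P\times I$ for a pair of pants $P$, and the annuli are $\partial P\times I$.
These are obtained by removing three small balls from a trivial knot and from the three edges of a planar theta-curve, respectively.

Let $S\in\cS$, and let $Q$ be the union of the two pieces adjacent to $S$.
Each of the following \textit{moves} replaces $S$ with another $2$-decomposing sphere $S'\subset Q$.
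\begin{itemize}
\item[(1)] \textit{Annulus-move.}
Here $Q\cap E(H)=(P\times S^1)\cup E(K)$, where $P$ is a rectangle with a hole, and the exterior of a nontrivial knot $K$ is glued over the hole with the fiber as its meridian.
The annuli of $\partial Q$ lie over the left and right sides of $P$.
The annuli of $S$ and $S'$ lie over the arcs around the hole with both ends on the top side and on the bottom side, respectively.
This is a special case of the annulus-move of~\cite{IKO}.
\item[(2)] \textit{Flip.}
Each of $S$ and $S'$ cuts $Q$ into two triangle pieces, or each cuts $Q$ into two theta pieces.
\item[(3)] \textit{Slide.}
Each of $S$ and $S'$ cobounds a theta piece with the same two spheres $S_1,S_2\in\cS$.
\end{itemize}
A \textit{symmetry} of $H$ is an orientation preserving homeomorphism of $S^3$ which preserves $H$.
In particular, isotopies give symmetries.

\begin{lemma}\label{lem:pieces}
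The three moves do not change the pieces.
\end{lemma}

\begin{proof}
This is clear for a flip.
In an annulus-move, both spheres cut $Q$ into a triangle piece and a ball containing a tube knotted as $K$.
For a slide, fill $S_2$ with a ball in which the two disks of $S_2\cap H$ are capped off by two disjoint half-balls.
This turns the theta piece into a collar of $S_1$.
Hence, for both $S$ and $S'$, the other piece is homeomorphic to the filled $Q$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cS$ and $\cS'$ be maximal decomposing sets for an irreducible handlebody-knot $H$.
Suppose that every Hopf sphere in $\cS$ is isotopic to a sphere in $\cS'$.
Then $\cS$ is transformed into $\cS'$ by a finite sequence of annulus-moves, flips, slides and symmetries.
In particular, $\cS$ and $\cS'$ have the same number of spheres and the same pieces.
\end{theorem}

\begin{corollary}
Suppose that some maximal decomposing set for an irreducible handlebody-knot $H$ contains no Hopf sphere.
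Then $H$ has a unique maximal decomposing set up to the three moves and symmetries, and its pieces are invariants of $H$.
\end{corollary}

\section{Disks and spheres in splittings}
\label{sec:splittings}

We write $Y|Z$ for $Y$ cut along $Z$, $\eta(Z)$ for a regular neighborhood of $Z$, and $\simeq$ for isotopy relative to the boundary.
A circle in a surface is \textit{essential} if it bounds no disk there.

A \textit{compression body} $W$ is obtained from $R\times[0,1]$ by adding $0$- and $1$-handles on the side $R\times\{1\}$.
The compact orientable surface $R=\partial_-W$ may be empty, may have boundary, and may have sphere components, and $W$ may be disconnected.
We denote by $\partial_+W$ the surface which the handles produce from $R\times\{1\}$.
A \textit{spine} of $W$ is a graph $\Gamma$ such that $W$ is a regular neighborhood of $\partial_-W\cup\Gamma$.
Disjoint arcs from $\partial_-W$ to $\partial_+W$ are \textit{vertical} if they are fibers of $R\times[0,1]$ for some such handle structure.
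We use the following standard consequences of disk surgery (cf.~\cite[Section~1]{ST}, \cite[Sections~2 and~3]{Sch}), whose proofs do not require $R$ to be closed.
\begin{itemize}
\item[(C1)] Cutting $W$ along a disk with boundary in $\partial_+W$ gives a compression body.
\item[(C2)] A spine is unique up to isotopies and edge slides. A family of vertical arcs with given ends in $\partial_-W$ is unique up to isotopy.
\end{itemize}

\begin{definition}
Let $Y$ be a compact orientable $3$-manifold, possibly disconnected, with a union $\gamma$ of disjoint circles in $\partial Y$.
For a properly embedded surface $F$ with $\partial F=\gamma$, let $\widetilde F\subset\partial(Y|F)$ be the double cover of $F$ created by cutting.
We call $F$ a \textit{splitting} of $Y$ if $Y|F$ is a compression body with $\partial_+(Y|F)=\widetilde F$.
It is \textit{stabilized} if some $3$-ball meets it in an unknotted once-punctured torus.
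\end{definition}

A splitting meets each component of $Y$ in a connected surface, which may be one-sided.
A closed two-sided splitting is a Heegaard surface.
Removing small balls from $Y-F$ changes neither the property of being a splitting nor that of being stabilized.
By filling in the boundary, we obtain the next lemma from Waldhausen's theorem.

\begin{lemma}[{\cite{Waldhausen}}]\label{lem:wald}
Let $Y$ be a punctured $3$-sphere with at most one circle of $\gamma$ on each boundary sphere.
Then an unstabilized splitting of $Y$ is planar.
\end{lemma}

\begin{lemma}\label{lem:points}
If an isotopy between splittings $F_0$ and $F_1$ crosses each of the interior points $p_1,\dots,p_r$ an even number of times, then $F_0$ and $F_1$ are isotopic in the complement of these points.
\end{lemma}

\begin{proof}
Let $\phi_t$ be the ambient isotopy.
The path $\phi_t^{-1}(p_i)$ crosses $F_0$ an even number of times.
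Since $Y$ is obtained from the $I$-bundle $\eta(F_0)$ by attaching $2$- and $3$-handles, this path is homotopic, relative to its ends, to a path missing $F_0$.
Precompose $\phi_t$ with a push of the points along such paths, supported away from $F_0$.
Then the track of each $p_i$ is a null-homotopic loop.
In dimension three, such an isotopy can be deformed to fix all the $p_i$.
\end{proof}

Let $\cE$ be a union of disjoint properly embedded disks in $Y$ missing $\gamma$, and let $G$ be a splitting of $Y|\cE$.
Extend the cores of the $1$-handles $\eta(\cE)$ by vertical arcs of $(Y|\cE)|G$, and tube $G$ along the resulting arcs.
This gives a splitting $\alpha_\cE(G)$ of $Y$ which meets each disk in one circle.
We say that such a surface is \textit{aligned} with $\cE$.
By (C2), the isotopy class of $G$ determines $\alpha_\cE(G)$ up to isotopy through aligned surfaces.
For disjoint $\cE$ and $\cE'$, we have $\alpha_\cE\alpha_{\cE'}=\alpha_{\cE\cup\cE'}$.
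If $G$ is stabilized, then so is $\alpha_\cE(G)$.

\begin{theorem}\label{thm:haken}
Every splitting $F$ of $Y$ is isotopic to $\alpha_\cE(G)$ for some splitting $G$ of $Y|\cE$.
If $F$ is unstabilized, then $G$ is unique up to isotopy.
If $F$ is stabilized, then every such $G$ is stabilized.
\end{theorem}

We write $G\sim G'$ if $G$ and $G'$ are isotopic or are both stabilized.
It is enough to prove the following for connected $Y$ and a single disk $E$:
\begin{itemize}
\item[$(*)$] $F\simeq\alpha_E(G)$ for some $G$, and $G$ is unique up to $\sim$.
\end{itemize}
Indeed, if $F$ is stabilized, then we find a stabilized $G$ by destabilizing $F$, applying $(*)$, and stabilizing again.
Several disks are treated one at a time.

We first treat two-sided $F$, by induction on $-\chi(F)$, and then one-sided $F$.
Accordingly, we call a splitting $T$ of any manifold \textit{small} if $T$ is two-sided, and either $F$ is one-sided or every component of $T$ has larger Euler characteristic than $F$.
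Compressing and destabilizing preserve smallness.
Hence we may assume that Theorem~\ref{thm:haken} holds for all small splittings.
As in~\cite{FS}, the induction goes through weak reductions.
The frames below are a form of amalgamation; compare the compressions of amalgamations in~\cite{Johnson} and the chamber complexes of~\cite{Sch2}.

A \textit{frame} in $Y$ is a pair $(\Phi,T)$, where $\Phi$ is a properly embedded surface with $\partial\Phi=\gamma$, and $T$ is a two-sided splitting of $Y|\Phi$ which has $\widetilde\Phi$ on one side and the rest of the boundary on the other.
By a spine of $T$ we mean a spine $\Gamma$ of the side containing $\widetilde\Phi$.
Let $\Phi*T$ be the surface obtained by tubing $\Phi$ along $\Gamma$, where the ends of $\Gamma$ are taken to be distinct in $\Phi$.
Its complement is the other side of $T$ with $0$- and $1$-handles added, so it is a splitting of $Y$.
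By (C2), its isotopy class depends only on that of $T$.
It is stabilized if $T$ is.

When $T$ is small, we have two operations on the frame.
\begin{itemize}
\item \textit{Compressing.}
Let $\Delta$ be a disk with $\Delta\cap\Phi=\partial\Delta$; the circle $\partial\Delta$ may be inessential.
Write $T\simeq\alpha_\Delta(T')$.
A spine $\Gamma$ of $T'$ is a spine of $\alpha_\Delta(T')$ missing $\Delta$.
Let $\Phi'$ be $\Phi$ compressed along $\Delta$.
Then $Y|\Phi'$ is $(Y|\Phi)|\Delta$ with a $2$-handle attached, and $T'$ is a splitting of $Y|\Phi'$ whose spine is $\Gamma$ together with the cocore of this handle.
Thus $(\Phi',T')$ is a frame, $T'$ is small, and $\Phi'*T'\simeq\Phi*T$.
\item \textit{Cutting.}
Suppose that $E\cap\Phi=\emptyset$, and write $T\simeq\alpha_E(T')$.
Then $(\Phi,T')$ is a frame in $Y|E$.
The vertical arcs which define $\alpha_E(T')$ are also vertical for $\Phi*T'$, so $\alpha_E(\Phi*T')\simeq\Phi*T$.
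\end{itemize}
In both cases, the $\sim$-class of $T$ determines that of $T'$.
Operations along disjoint disks $D_1,D_2$ commute on $\sim$-classes, since both orders are computed by one splitting $T''$ with $T\simeq\alpha_{D_1\cup D_2}(T'')$.

\begin{lemma}\label{lem:rho}
To each frame $(\Phi,T)$ with $T$ small, we can assign a $\sim$-class $\rho(\Phi,T)$ of splittings of $Y|E$ with the following properties.
\begin{itemize}
\item[(1)] Some member $G$ of $\rho(\Phi,T)$ satisfies $\alpha_E(G)\simeq\Phi*T$.
\item[(2)] If $E\cap\Phi=\emptyset$ and $T\simeq\alpha_E(T')$, then $\rho(\Phi,T)$ is the class of $\Phi*T'$.
\item[(3)] Ambient isotopies and compressions of the frame do not change $\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\Phi$ is transverse to $E$.
Compress the frame along innermost subdisks of $E$ until the surface misses $E$, and then cut along $E$.
Let $\rho_E$ be the class of $\Phi'*T'$ for the resulting frame $(\Phi',T')$.
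Two orders of the compressions differ by interchanges of consecutive compressions along disjoint disks.
Hence $\rho_E$ is well defined, and it satisfies (1) and (2).
For the same reason, a compression along a disk missing $E$ does not change $\rho_E$.

Take a product neighborhood $E\times[0,1]$, and let $E',E''$ be two levels transverse to $\Phi$.
We identify $Y|E'$ and $Y|E''$ with $Y|E$.
Carrying out the process for both levels, we obtain a splitting $G\sqcup P$ of $Y|(E'\cup E'')=(Y|E)\sqcup B^3$.
Then $\rho_{E'}$ and $\rho_{E''}$ are the classes of $\alpha_{E''}(G\sqcup P)$ and $\alpha_{E'}(G\sqcup P)$.
If $P$ is a sphere, both surfaces are isotopic to $G$.
Otherwise both are stabilized by Lemma~\ref{lem:wald}.
Thus $\rho_{E'}=\rho_{E''}$.

At each moment of an ambient isotopy of the frame, some level $E'$ is transverse to $\Phi$ by Sard's theorem.
It remains transverse for nearby times, during which $\rho_{E'}$ is constant.
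Hence $\rho=\rho_E$ is an isotopy invariant.
Since any disk $\Delta$ can be moved off $E$ by an ambient isotopy of the frame, (3) follows.
\end{proof}

For two-sided $F$ with sides $W_\pm$, let $\cD_\pm$ be the set of isotopy classes of essential circles in $F$ which bound disks in $W_\pm$.
Let $\cD$ be the flag complex with vertex set $\cD_+\sqcup\cD_-$, in which vertices with disjoint representatives are adjacent.
By disk surgery, each of $\cD_\pm$ spans a connected or empty subcomplex.
We also note the following.
\begin{itemize}
\item[(C3)] Two systems of disjoint compressing disks for $F$, on the same respective sides and with isotopic boundaries, are joined by a finite chain of such systems in which consecutive systems are disjoint.
\end{itemize}
Indeed, the systems become isotopic when the spheres of $\partial_-W_\pm$ are filled with balls, and an isotopy can be replaced with a chain of parallel copies missing the centers of the balls.

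The proof of the next lemma is the argument of Bachman's topological index theory~\cite{Bachman10}.

\begin{lemma}\label{lem:complex}
Suppose that $F$ is two-sided, and that every surface isotopic to $F$ and transverse to $E$ contains an essential circle of intersection with $E$.
Then $\cD$ is connected and simply connected.
\end{lemma}

\begin{proof}
By (C3), after repeating vertices, an edge loop is represented by a cyclic sequence of compressing disks $D_1,\dots,D_m$ in which consecutive disks are disjoint.
Choose $E\times[0,1]$ so thin that it contains no $D_i$.
Let $s^i_r$ $(0\leq r\leq1)$ be an ambient isotopy which shrinks $D_i$ off $E\times[0,1]$, supported so close to $D_i$ that consecutive supports are disjoint.
Divide the boundary of a disk $B^2$ into consecutive arcs $J_1,\dots,J_m$.
Choose functions $\lambda_i\colon B^2\to[0,1]$ such that $\lambda_i=1$ on $J_i$ and only consecutive ones have overlapping supports.
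For $p\in B^2$, put $g_p=\prod_i s^i_{\lambda_i(p)}$.

For each $p$, choose a level of $E\times[0,1]$ transverse to $g_p(F)$.
Among the circles of intersection which are essential in $g_p(F)$, one innermost in the level gives a vertex $y_p$ of $\cD$.
The same level gives the same vertex throughout an open neighborhood $O_p$ of $p$.
If $O_p$ meets $O_q$, then $y_p$ and $y_q$ are equal or adjacent, since at a common point both are represented by level circles.
If $O_p$ meets $J_i$, then $y_p$ is equal or adjacent to the vertex of $D_i$, since there the image of $D_i$ misses every level.
Take a triangulation of $B^2$ in which the star of each vertex lies in some $O_p$, and send that vertex to $y_p$.
This is a simplicial map $B^2\to\cD$ whose boundary is homotopic to the given loop.
The same argument, with an interval in place of $B^2$, joins any two vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:haken}]
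We prove $(*)$.
A system $\sigma$ of disjoint disks with boundary in $F$ and interior off $F$ gives a frame.
Its surface is $F$ compressed along $\sigma$, its spine consists of the arcs dual to the compressions, and its splitting is a copy of $\widetilde F$ compressed along $\sigma$.
Tubing recovers $F$.
When this splitting is small, we write $\rho(F,\sigma)$ for the value of $\rho$.
By Lemma~\ref{lem:rho}(3), enlarging $\sigma$ does not change it.

Suppose that $F=\alpha_E(G)$, and let $a\subset E$ be the disk bounded by $E\cap F$.
Let $\sigma$ consist of $a$ and possibly a cocore of the handle structure which defines the vertical arcs.
After retracting the two halves of the tube, we can apply Lemma~\ref{lem:rho}(2) to the frame of $\sigma$.
Thus, whenever its splitting is small,
\begin{equation}\label{eq:G}
\rho(F,\sigma)\text{ is the class of }G.
\end{equation}

If $F$ is one-sided, then $\widetilde F$ is small, and $\rho(F,\emptyset)$ is an isotopy invariant of $F$.
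Hence $(*)$ follows from Lemma~\ref{lem:rho}(1) and \eqref{eq:G}.

Let $F$ be two-sided, with $\partial E\subset W_-$.
Fill in the boundary spheres of $Y$ which miss $\gamma\cup\partial E$.
By Lemma~\ref{lem:points}, a two-sided splitting of $Y$ or $Y|E$ is determined by its isotopy class after the filling and by the side on which each sphere lies.
Hence we may assume that there are no such spheres.
If $\partial E$ lies on a boundary sphere missing $\gamma$, let $\widehat Y$ be obtained by filling in this sphere too, and extend $E$ to a sphere $\widehat E$.
Otherwise put $\widehat Y=Y$ and $\widehat E=E$.
Both sides of $F$ in $\widehat Y$ are irreducible.

\textit{Case 1: the assumption of Lemma~\ref{lem:complex} fails.}
By an innermost disk argument, $\widehat E$ is isotopic into one side of $F$ in $\widehat Y$.
Hence $E$ cuts off from $Y$ a ball missing $\gamma$.
Then $Y|E=Y\sqcup B^3$, and $\alpha_E$ is the connected sum with a splitting of $B^3$.
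Thus $(*)$ follows from Lemma~\ref{lem:wald}.

In the remaining cases $\cD_+\neq\emptyset$, since otherwise $F$ is a sphere or is parallel into $\partial Y-\partial E$.

\textit{Case 2: the assumption holds, and $\cD_-=\emptyset$.}
Then $\widehat Y$ is an irreducible compression body, and $F$ is parallel to $\partial_+\widehat Y$.
If $\widehat E$ were a sphere, it would bound a ball and we would be in Case~1.
Hence $\widehat Y=Y$ and $\partial E\subset\partial_+Y$.
By (C1), the surface $G_0$ parallel to $\partial_+(Y|E)$ is a splitting, and $\alpha_E(G_0)\simeq F$.
If $\alpha_E(G)\simeq F$, then $G$ and $\partial_+(Y|E)$ cobound a compression body and have the same number of components and the same Euler characteristic.
Thus $G\simeq G_0$.

\textit{Case 3: the assumption holds, and $\cD_-\neq\emptyset$.}
For disjoint compressing disks $a\subset W_+$ and $b\subset W_-$, the splitting in the frame of $a\cup b$ is small.
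Since enlarging $\sigma$ does not change $\rho$, it follows from (C3) that $\rho(F,a\cup b)$ depends only on the corresponding edge of $\cD$.
(If $\partial a$ and $\partial b$ are parallel, their order in $F$ is reversed by replacing $a$ with a parallel copy.)
For the same reason, $\rho$ agrees on two such edges of one triangle.

Define a $1$-cochain on $\cD$, with values in the free abelian group on the $\sim$-classes, to be $\rho$ on the edges directed from $\cD_-$ to $\cD_+$, and zero on the edges within $\cD_\pm$.
It is a cocycle, and hence a coboundary by Lemma~\ref{lem:complex}.
Its primitive is constant on each of $\cD_\pm$.
Therefore $\rho(F,a\cup b)$ is independent of $a$ and $b$, and is an isotopy invariant of $F$.

Since $\cD$ is connected, such a pair $a,b$ exists, and Lemma~\ref{lem:rho}(1) gives the existence of $G$.
If $F=\alpha_E(G)$, then the disk $a\subset E$ is essential because we are not in Case~1, and some cocore $b$ in $W_-$ is essential because $\cD_-\neq\emptyset$.
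By \eqref{eq:G}, the class of $G$ is the invariant above.
\end{proof}

Let $\cM$ be a union of disjoint spheres in $Y$.
A splitting $F$ is \textit{aligned} with $\cM$ if it meets each sphere in one circle.
Then $F|\cM$ is a splitting of $Y|\cM$ by (C1).

\begin{corollary}\label{cor:spheres}
Every splitting is isotopic to one aligned with $\cM$.
If $F_0$ and $F_1$ are isotopic, both are aligned with $\cM$, and $F_0|\cM$ is unstabilized, then $F_0$ is unstabilized and is isotopic to $F_1$ through aligned surfaces.
\end{corollary}

\begin{proof}
Remove a small ball around a point $p_j$ of each sphere, away from the surfaces.
The spheres become disks $\cE$, and Theorem~\ref{thm:haken} gives the first assertion.
For the second, we slide the circle of $F_1$ across $p_j$ if necessary, so that the given isotopy crosses each $p_j$ an even number of times.
By Lemma~\ref{lem:points}, we may assume that it misses the balls.
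Compressing $F_i$ along the disks which it cuts off from $\cE$, we obtain $G_i$ with $F_i=\alpha_\cE(G_i)$.
The splitting $G_0$ is unstabilized, since it is $F_0|\cM$ with the new boundary circles capped off.
By Theorem~\ref{thm:haken}, $F_0$ is unstabilized and $G_0\simeq G_1$.
\end{proof}

\section{Decomposing spheres and the characteristic submanifold}
\label{sec:proof}

Four more lemmas are needed for Theorem~\ref{thm:main}.
The first two concern a compact connected $3$-manifold $Y\subset S^3$.
A \textit{sphere system} in $Y$ is a set of disjoint, mutually non-parallel spheres, none of which bounds a ball.
Boundary-parallel spheres are allowed.
A \textit{pants region} of a system is a thrice-punctured $3$-sphere bounded by three of its spheres.

\begin{lemma}\label{lem:systems}
Any two maximal sphere systems in $Y$ are related by isotopies and by replacements of one sphere $S$ with a sphere $S'$, where either
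\begin{itemize}
\item[(1)] each of $S$ and $S'$ lies between two pants regions, or
\item[(2)] each of $S$ and $S'$ cobounds a pants region with the same two spheres.
\end{itemize}
\end{lemma}

\begin{proof}
We first join the systems by arbitrary replacements of one sphere, passing through maximal systems.
Call a sphere \textit{inner} if it neither bounds a ball nor is boundary-parallel.
We use induction on the largest number $n$ of inner spheres in a system, the case $n\leq1$ being clear.
Two maximal systems with a common inner sphere are joined by cutting along it and using the induction hypothesis.
Hence it suffices, for $n\geq2$, to join any two inner spheres by a chain of inner spheres in which consecutive ones are disjoint.

Let $\widehat Y$ be obtained by filling the boundary spheres of $Y$ with balls, which we regard as marked points.
If $\widehat Y$ is reducible, fix a sphere in $Y$ which is essential in $\widehat Y$.
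Repeated surgery along innermost disks of a given inner sphere, keeping each time a component essential in $\widehat Y$, produces a chain from the fixed sphere to the given one.
If $\widehat Y$ is irreducible, then there are at least three marked points, and at least five when $\widehat Y=S^3$.
Every inner sphere bounds a ball containing two marked points, and so is disjoint from $\partial\eta(\beta)$ for an arc $\beta$ joining them.
If two such arcs $\beta,\beta'$ meet just in one end, then $\partial\eta(\beta\cup\beta')$ is inner and can be made disjoint from each of $\partial\eta(\beta)$ and $\partial\eta(\beta')$.
Any two arcs are joined by a sequence of such steps.

It remains to identify the replacements.
If a region of a maximal system meets two of its spheres, then tubing them together shows that it is a pants region.
Any other region becomes irreducible when its one sphere of the system is filled.
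Hence the union of the two regions adjacent to $S$ meets four, two or none of the other spheres.
The first two cases give (1) and (2).
In the last, $Y$ is the connected sum of two irreducible manifolds, and $S'$ is isotopic to $S$.
\end{proof}

Let $F$ be a splitting of $Y$ such that $Y|F$ is irreducible.
A \textit{reducing curve} is an essential circle which is the intersection of $F$ with a sphere.
The curve determines the sphere up to isotopy, and disjoint curves have disjoint spheres.
A \textit{family} is a set of disjoint, mutually non-parallel reducing curves.

\begin{lemma}\label{lem:curves}
Let $\cC$ and $\cC'$ be maximal families, and suppose that $F$ cut along the spheres of $\cC$ is unstabilized.
Then $\cC$ is transformed into $\cC'$ by a sequence of replacements of one curve $c$ with a curve $c'$, followed by a homeomorphism of $(Y,F)$ fixing $\partial Y$.
In each replacement, either each of $c$ and $c'$ lies between two pairs of pants bounded by curves of the family, or each cobounds a pair of pants with the same two curves.
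\end{lemma}

\begin{proof}
By Corollary~\ref{cor:spheres}, $F$ is unstabilized.
By Lemma~\ref{lem:wald} and the irreducibility of $Y|F$, an aligned sphere bounds a ball if and only if its circle is inessential, and two aligned spheres are parallel if and only if their circles are.
Likewise, a pants region of an aligned system meets $F$ in a pair of pants.
Thus families correspond to aligned sphere systems.
A sphere disjoint from an aligned system $\cM$ can be aligned by an isotopy in $Y|\cM$, by Corollary~\ref{cor:spheres}.
Hence the systems $\cM$ and $\cM'$ of $\cC$ and $\cC'$ are maximal.

Follow the replacements from $\cM$ to $\cM'$ given by Lemma~\ref{lem:systems}, aligning the new sphere at each step.
They give replacements of curves as stated, and end with an aligned system $\cM''$ such that $\phi(\cM'')=\cM'$ for some $\phi$ isotopic to the identity relative to $\partial Y$.
Both $\phi(F)$ and $F$ are aligned with $\cM'$.
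By Corollary~\ref{cor:spheres}, an isotopy preserving $\cM'$ carries $\phi(F)$ to $F$.
Its composition with $\phi$ is the required homeomorphism.
\end{proof}

Now let $H$ be an irreducible handlebody-knot.
We may assume that $E(H)$ is not a handlebody, since otherwise $H$ is a ball or a trivial knot and has no $2$-decomposing sphere.
By Bonahon~\cite[Theorem~2.1]{Bonahon}, we have $E(H)=W_0\cup M$, uniquely up to isotopy.
Here $M$ is irreducible and boundary-irreducible and has no ball component, and $W_0$ is a compression body with $\partial_+W_0=\partial H$ and $\partial_-W_0=\partial M$.
Put $N=H\cup W_0$.
Then $N$ is connected, and $\partial H$ is a splitting of $N$.
Since $H$ has no $1$-decomposing sphere, $\partial H$ is unstabilized, and $N$ is irreducible by Corollary~\ref{cor:spheres}.

We consider spheres which meet $N$ in two disks and $M$ in an essential annulus.
With these, decomposing sets, pieces and moves are defined for $N$ as for $H$.
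A decomposing set $\cS$ for $N$ is \textit{adapted} if $\partial H$ is aligned with the disks $\cS\cap N$.
This means that $W_0$ is a thin regular neighborhood of $\partial N\cup\Gamma$ for a spine $\Gamma$ missing $\cS$.

If $\partial H=\alpha_\cE(G)$, then $G$ is unstabilized.
By Lemma~\ref{lem:wald} and Theorem~\ref{thm:haken}, $G$ is boundary-parallel in each component of $N|\cE$ which is a ball or a solid torus, so that the spine may be taken to miss these components.
Therefore:
\begin{itemize}
\item[$(\dagger)$] If a region $Q$ is bounded by spheres whose disks in $N$ are aligned with $\partial H$, and $Q\cap N$ consists of balls and solid tori, then $(Q,Q\cap H)\cong(Q,Q\cap N)$.
\end{itemize}

\begin{lemma}\label{lem:adapted}
\begin{itemize}
\item[(1)] Every decomposing set for $H$ is isotopic to an adapted set, and every adapted set is a decomposing set for $H$.
\item[(2)] If $\cS$ is adapted and $\cS\cup\{S'\}$ is a decomposing set for $N$, then the latter becomes adapted after an isotopy of the disks $S'\cap N$ away from $\cS$.
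\item[(3)] An adapted set which is maximal for $H$ is maximal for $N$. A move for $N$ on an adapted set is realized by a move of the same kind for $H$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The annulus $A$ of a $2$-decomposing sphere for $H$ is boundary-incompressible.
Otherwise a boundary-compression gives a disk whose boundary is a band sum of two meridians of $H$, and so bounds a disk in $H$.
Since $H$ is irreducible, the disk is boundary-parallel.
Then $A$ is compressible or boundary-parallel, a contradiction.

By the usual innermost circle and outermost arc argument, we can therefore compress $\partial E(H)$ completely along disks which miss the annuli of a given decomposing set.
This produces a copy of $W_0$ with a spine missing the spheres.
The annuli remain essential in $M$, and no two are parallel there by $(\dagger)$.
Thus the set is adapted, after an isotopy.

Conversely, the annuli of an adapted set are incompressible in $E(H)$, since $E(H)$ is obtained from $M$ by attaching $1$-handles.
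A region of parallelism between two of them, or between one of them and $\partial H$, contains no compressing disk for $\partial H$.
It would therefore give such a region in $M$.

(2) Write $\partial H=\alpha_\cE(G)$ with $\cE=\cS\cap N$, and apply Theorem~\ref{thm:haken} to $G$ and the disks $S'\cap N$ in $N|\cE$.

(3) The first assertion follows from (1) and (2).
The second follows from (2) and $(\dagger)$, since triangle pieces, theta pieces and the region $Q$ of an annulus-move meet $N$ in balls.
\end{proof}

\begin{lemma}\label{lem:symmetry}
Let $\cS_1$ and $\cS_2$ be adapted sets, and let $W\subset N$ be a compression body, possibly empty, with $W\cap\partial N=\partial_+W$.
Suppose that an orientation preserving homeomorphism $h$ of $(S^3,N)$ is the identity on $N-W$ and carries $\cS_1\cap M$ to $\cS_2\cap M$.
Then a symmetry of $H$ carries $\cS_1$ to $\cS_2$.
\end{lemma}

\begin{proof}
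Apply Theorem~\ref{thm:haken} to the cocores of the $1$-handles of $W$.
After an isotopy, $W_0$ has a spine $\Gamma$ which misses the cocores and the balls cut off by them.
The rest of $W$ is a collar, so we may assume that $\Gamma\cap W$ consists of vertical arcs.
The arcs $h(\Gamma)\cap W$ are also vertical, and so $h(\Gamma)$ is isotopic to $\Gamma$ by (C2).
Hence $h(\partial H)\simeq\partial H$ in $N$.

Since $N$ is irreducible, we may isotope $h$ in $N$ so that $h(\cS_1)=\cS_2$.
Then both $h(\partial H)$ and $\partial H$ are aligned with $\cS_2\cap N$.
By Theorem~\ref{thm:haken}, an isotopy preserving $\cS_2$ carries $h(H)$ to $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:adapted}, we may assume that $\cS$ and $\cS'$ are adapted and maximal for $N$, and we may use moves for $N$.

Let $\Sigma$ be the characteristic submanifold of $M$~\cite{JS,Johannson}.
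It is a union of $I$-bundles and Seifert fibered spaces with essential frontier, and any union of disjoint essential annuli is isotopic into it.
We regard an $I$-bundle over an annulus or a M\"obius band as Seifert fibered.
Since $N$ is connected and $M\subset S^3$, each component of $M$ has connected boundary, and none is an $I$-bundle over a closed surface.
Hence the annuli of $\cS$, and those of $\cS'$, can be made vertical in $\Sigma$.
These isotopies extend over a collar of $\partial N$ in $W_0$, and so preserve $H$ and adaptedness.

If the annulus of a decomposing sphere for $N$ is parallel to a frontier annulus of $\Sigma$, then it occurs in both sets, by maximality.
Two other disjoint vertical annuli are parallel only if they lie in the same component of $\Sigma$ over parallel arcs or curves.
Thus, in each component $X$ of $\Sigma$, both sets give a maximal collection of disjoint, non-parallel vertical annuli whose boundary circles bound disks in $N$.
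We change one collection into the other, for one $X$ at a time.
When all the annuli agree, Lemma~\ref{lem:symmetry} with $h=\mathrm{id}$ finishes the proof.

\textit{Case 1: $X$ is Seifert fibered.}
We may assume that some fiber in $\partial N$ bounds a disk in $N$.
Since $S^3$ contains no punctured lens space, no Klein bottle and no non-separating torus, $X=P\times S^1$ for a planar surface $P$.
Since $N$ is connected, it meets just one boundary torus of $X$.
We call the corresponding circle of $\partial P$ outer, and the other $k$ circles holes.
The torus over a hole is incompressible in $M$, and so bounds the exterior of a nontrivial knot whose meridian is the fiber.

Call a component of the projection of $X\cap\partial N$ \textit{good} if its fibers bound disks in $N$.
Let $n\geq0$ be the number of gaps between the good components on the outer circle.
Our annuli lie over the arcs which have their ends in good components and are not parallel into one.
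If $n+k\leq2$, there is at most one such arc.
Otherwise a maximal collection contains an arc parallel to each gap and an arc around each hole.
These $n+k$ arcs are the sides of a polygon, whose vertices are intervals in the good components, and the remaining arcs triangulate it.
Any two triangulations of a polygon are related by flips.

The arcs around the holes correspond to disjoint spokes joining the holes to good components.
By flips, we can put the arc around a hole and either adjacent side of the polygon into one triangle.
An annulus-move then slides the foot of its spoke along that side, that is, across a gap or around the next spoke and its hole.
The former slides bring all the feet to one good component.
The latter are the Hurwitz moves, which are transitive on such systems of spokes because the braid group is generated by half twists.
Hence the two collections are related by flips and annulus-moves.

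\textit{Case 2: $X$ is an $I$-bundle.}
Let $F$ be its zero section, so that $\partial F\neq\emptyset$ and $X\cap\partial N=\widetilde F$.
Compress $\widetilde F$ into $N$ as far as possible and fill in the resulting spheres.
We obtain an irreducible compression body $W\subset N$ with $\partial_+W=\widetilde F$, into which every disk of $N$ with boundary in $\widetilde F$ can be isotoped (cf.~\cite{Bonahon,CG}).
Then $F$ is a splitting of $Y=X\cup W$, and our annuli are exactly those over its reducing curves.
Thus $\cS$ and $\cS'$ give maximal families $\cC$ and $\cC'$.

Let $\cC_0\subset\cC$ consist of the curves whose spheres bound balls in $Y$ meeting $F$ in unknotted once-punctured tori.
We claim that $\cC_0\subset\cC'$ up to isotopy.
Let $c\in\cC_0$.
If $c$ is boundary-parallel, then $c\in\cC'$ by maximality.
Suppose not.
By $(\dagger)$, the sphere of $\cS$ over $c$ is a Hopf sphere for $H$, and so is isotopic to some $S'\in\cS'$.
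Then $c$ is freely homotopic to the core of $S'\cap M$ in $E(H)$.
It is so in $M$ too, because $E(H)$ is $M$ with $1$-handles attached.
Since $c$ is not homotopic into $\partial F$, the homotopy can be removed from the frontier of $X$.
Hence $S'\cap M$ lies in $X$ over a curve isotopic to $c$, which proves the claim.

A reducing curve separates $F$, so each of the once-punctured tori contains only one reducing curve up to isotopy.
Remove the interiors of the balls from $Y$, and regard the curves of $\cC_0$ as boundary-parallel.
Then $\cC$ and $\cC'$ are maximal families for the resulting splitting.
Cut along the spheres of $\cC$, this splitting is unstabilized.
Indeed, a stabilization would give a reducing curve disjoint from $\cC$.
By maximality it would be parallel to a curve of $\cC$, and the stabilization would then lie in one of the removed balls.

We apply Lemma~\ref{lem:curves}.
The two kinds of replacements are flips and slides for $N$.
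The homeomorphism $h$ may be assumed to preserve $X=\eta(F)$ and its fibration, and it extends to $S^3$ by the identity.
It is the identity on $M-X$ and on $N-W$.
By Lemma~\ref{lem:adapted}(2), the images of the annuli under $h$ are the annuli of an adapted set, and by Lemma~\ref{lem:symmetry}, we reach this set by a symmetry of $H$.
This completes Case~2.

The last assertion of the theorem follows from Lemma~\ref{lem:pieces}.
\end{proof}

When $E(H)$ is boundary-irreducible, the annulus of a knotted handle decomposing sphere either is parallel to a frontier annulus or falls under Case~1.
That case uses neither symmetries nor the assumption on Hopf spheres, and the spheres around the holes are changed only by annulus-moves.
In this way the proof contains that of \cite[Theorem~2.2]{IKO}.

\section{Handlebody-knots with several decompositions}
\label{sec:examples}

In this section, we show that Theorem~\ref{thm:main} fails without the assumption on Hopf spheres.
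It fails even if maximality is measured by the number of spheres, as in~\cite{IKO}.

\begin{theorem}\label{thm:counter}
\begin{itemize}
\item[(1)] There is a handlebody-knot with boundary-irreducible exterior which has two decomposing sets of the largest possible cardinality with different pieces.
\item[(2)] There is a handlebody-knot with boundary-irreducible exterior which has two maximal decomposing sets of different cardinalities.
\end{itemize}
\end{theorem}

The examples come from Heegaard surfaces which become isotopic only after stabilization.
A Heegaard surface is \textit{irreducible} if it has no reducing curve.

\begin{lemma}[{\cite{BRZ}, \cite{Johnson}, \cite{MMS}}]\label{lem:knots}
\begin{itemize}
\item[(1)] The exterior of the $(5,7)$-torus knot has two irreducible genus two Heegaard surfaces which are not related by any homeomorphism.
\item[(2)] Some knot exterior has irreducible Heegaard surfaces of genus two and of genus three.
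\end{itemize}
\end{lemma}

Here (1) is part of the classification in~\cite{BRZ}.
For (2), some knot exterior has a genus two Heegaard surface of Hempel distance greater than six by~\cite{MMS}, and its boundary stabilization is irreducible by~\cite[Corollary~3]{Johnson}.

Let $K$ be a nontrivial knot.
By Myers~\cite[Theorem~1.1]{Myers}, the solid torus $\eta(K)$ contains a properly embedded arc $\tau$ whose exterior $Z$ is irreducible and boundary-irreducible and has no essential annulus or torus.
Let $\gamma\subset\partial\eta(K)$ be a small circle around one end of $\eta(\tau)$.
Given a Heegaard surface $G$ of $E(K)$, we tube it to $\gamma$ along a vertical arc.
This gives a two-sided splitting $F$ of $E(K)$ with $\partial F=\gamma$.
The complement of $X=\eta(F)$ in $E(K)$ consists of two handlebodies $W_+$ and $W_-$.
As compression bodies, they have a disk and a once-punctured torus as their negative boundaries.
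We put
\[
H(G)=W_+\cup\eta(\tau)\cup W_-,
\]
which is a handlebody-knot with exterior $Z\cup X$.

\begin{lemma}\label{lem:HG}
The exterior of $H(G)$ is boundary-irreducible, and the decomposing sets for $H(G)$ correspond to the families of reducing curves of $F$.
Moreover, $H(G)$ determines the pair $(E(K),G)$ up to homeomorphism.
\end{lemma}

\begin{proof}
The core $\gamma$ of the annulus $A=Z\cap X$ is essential in the genus two surface $\partial Z$.
Hence $A$ is incompressible and boundary-incompressible on both sides.
A compressing disk for $\partial H(G)$ could be made disjoint from $A$, but neither side contains one.
An essential annulus or torus can be made to meet $Z$ in rectangles and incompressible annuli.
These are boundary-parallel in $Z$, and can be pushed across $A$.
Thus $X$ is the characteristic submanifold.

The negative boundaries of $W_\pm$ are $\pi_1$-injective in $H(G)$.
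Hence, up to a collar, $W_+\cup W_-$ is the compression body $W$ of Case~2 in the proof of Theorem~\ref{thm:main}, and $Y=E(K)$.
This gives the correspondence.
Since $X$ and $W$ are unique up to isotopy, $H(G)$ determines $(E(K),F)$.
We recover $G$ by capping off $\gamma$ with the disk it bounds in $\partial E(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $G_1,G_2$ be the surfaces in either part of Lemma~\ref{lem:knots}, with genera $g_1,g_2$, and let $F_1,F_2$ be the corresponding splittings.
By the Reidemeister--Singer theorem, $G_1$ and $G_2$ have a common stabilization $G$ of some genus $g>3$.
Put $H=H(G)$ and $k_i=g-g_i$.
For each $i$, we may regard $F$ as $F_i$ stabilized $k_i$ times inside a small ball $B_i$.
Let $\cC_i$ be a family of $2k_i-1$ reducing curves, including $F\cap\partial B_i$, which cuts $F\cap B_i$ into $k_i$ once-punctured tori and $k_i-1$ pairs of pants.

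We show that $\cC_i$ is maximal.
A further reducing curve $c$ would lie in $F_i-B_i$ and bound disks on both sides of $F_i$.
Since $G_i$ is irreducible, $c$ bounds a disk in $G_i$.
This disk does not contain the foot of the tube, because $\gamma$ is not null-homotopic on the negative side of $F_i$.
Hence $c$ is inessential in $F$ or parallel to $F\cap\partial B_i$, a contradiction.

By Lemma~\ref{lem:HG}, $\cC_i$ gives a maximal decomposing set $\cS_i$ for $H$ with $2(g-g_i)-1$ spheres.
Taking $g_1=2$ and $g_2=3$, we obtain (2).

For (1), take the surfaces of Lemma~\ref{lem:knots}(1).
The pieces of $\cS_i$ are Hopf balls, theta pieces, and one piece $Q_i$ which meets $H$ in a connected set.
Filling $\partial Q_i$ as in the proof of Lemma~\ref{lem:pieces}, we obtain $H(G_i)$.
Hence $Q_1$ and $Q_2$ are different by Lemma~\ref{lem:HG}.
Finally, the spheres of any family bound balls in $E(K)$.
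Since $E(K)$ has Heegaard genus two, the part of $F$ in the outermost balls has total genus at most $g-2$.
A subsurface of genus $k$ with one boundary circle contains at most $2k-1$ disjoint, non-parallel, essential separating curves.
Thus no decomposing set has more than $2g-5=|\cS_1|=|\cS_2|$ spheres.
\end{proof}

\begin{example}
The symmetries in Theorem~\ref{thm:main} cannot be replaced with isotopies.
Take the connected sum $F$ of two copies of $F_1$, in the exterior of the split union of two copies of $K$.
Construct $H$ as above, with one arc $\tau$ in each solid torus.
By the same arguments, $E(H)$ is boundary-irreducible, and the summing curve $c$ alone gives a maximal decomposing set.
This set contains no Hopf sphere and admits no move.
Choose non-separating disks $a\subset W_+$ and $b\subset W_-$ on opposite sides of $c$, and join them by an arc in $F$ crossing $c$ once.
The eyeglass twist~\cite{FS} along them is a symmetry of $H$.
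It changes $c$ by the Dehn twist along the band sum of $\partial a$ and $\partial b$, and so gives a maximal decomposing set which is not isotopic to the first.
\end{example}

\begin{example}
The irreducibility in Theorem~\ref{thm:main} cannot be omitted.
By~\cite{Myers}, there is a genus two handlebody-knot $H_0$ whose exterior is boundary-irreducible and has no essential annulus or torus.
The mapping class group of $E(H_0)$ is finite~\cite{Johannson}.
For a non-separating disk $d$ of $H_0$, take a ball $B=\eta(d)$, and add a trivial handle to $H_0$ inside $B$.
The resulting reducible handlebody-knot $H$ does not depend on $d$.

The sphere $\partial B$ is a $2$-decomposing sphere for $H$, since its disks are non-separating and non-parallel.
It is not a Hopf sphere.
Its annulus cuts $E(H)$ into the exteriors of $H_0$ and of the trivial genus two handlebody-knot.
Neither has a $2$-decomposing sphere, since in genus two such a sphere is a knotted handle decomposing sphere (cf.~\cite[Section~1]{IKO}).
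Hence $\{\partial B\}$ is maximal.
The piece outside $B$ determines the pair $(H_0,d)$, and there are infinitely many inequivalent such pairs.
Thus $H$ has infinitely many maximal decomposing sets without Hopf spheres whose pieces are mutually different.
\end{example}

\end{document}
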